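\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,url}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\G{\mathcal{G}}
\newcommand\CG{\overline{\mathcal{G}}}
\newcommand\Min{\ensuremath{\mathsf{Min}}}
\newcommand\Max{\ensuremath{\mathsf{Max}}}
\newcommand\wt{\mathsf{wt}}
\newcommand\Val{\mathsf{Val}}
\newcommand\occ{\mathsf{occ}}
\newcommand\lo{\mathsf{lo}}
\newcommand\hi{\mathsf{hi}}
\newcommand\eps{\varepsilon}
\renewcommand\paragraph[1]{\smallskip\noindent\textbf{#1.}}

\title{Timed Games without Divergence:\\
Several Weights, Hybrid Dynamics and Value Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Optimal control of a timed automaton against an adversary is
undecidable. The known approximation methods treat a single weight,
under a divergence condition on cycles or a bound on time. We prove
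two results that need neither hypothesis.
First, every timed game is bisimilar to a finite game of exponential
size, up to an error of $\eps$ per time unit on the time spent in the
locations, however often the players move. The finite game does not
depend on the objective. Two undecidable problems thereby become
decidable up to any tolerance, over an infinite horizon: timed parity
games with several energy constraints, and timed parity games with
stopwatches or Lipschitz differential equations that are reset within
bounded time.
Second, we identify the limit of value iteration in every weighted
timed game. We show that it is the value on a class that contains all
games with non-negative weights, all almost-divergent games and all
time-bounded games.
\end{abstract}

\section{Introduction}

A real-time controller must meet its goal whatever its environment
does, and it must usually do so within a budget. The first requirement
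is modelled by a game played on a \emph{timed automaton}~\cite{AD94},
in which the players choose delays and transitions. \emph{Weighted
timed games}~\cite{ABM04,BCFL04} add the second: each transition has a
cost, and each location has a cost per time unit. The \emph{value} is
the best cost that the controller can guarantee while reaching a
target. Comparing it with a threshold is undecidable~\cite{BJM15},
already with two clocks~\cite{GOVW}.

Attention has therefore turned to approximation. Bouyer, Jaziri and
Markey~\cite{BJM15} approximate the value for non-negative weights
when each cycle costs either $0$ or at least $1$. Busatto-Gaston,
Monmege and Reynier~\cite{BMR18} allow negative weights in their
\emph{almost-divergent} games. They give one schema based on finite
games over a grid, and another based on value iteration, and they ask
what can be done with several weights. Since then, Guilmant and
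Ouaknine~\cite{GO24} have shown that the value cannot be approximated
in general, and Vialard and Ouaknine~\cite{VO26} that it can when the
duration of plays is bounded.

These positive results concern one weight, and each rests on a
hypothesis that keeps errors from piling up. We determine what the two
schemas of~\cite{BMR18} achieve when such hypotheses are dropped.

Our first result is that a finite game over a grid approximates
\emph{every} timed game, for all weight functions at once. Each move
in one game can be answered in the other so that the two plays take
the same transitions, at almost the same dates, and spend almost the
same time in each location. The error is $\eps$ per time unit and does
not depend on the number of moves. Rounding each date to the grid does
not achieve this, since the players may move arbitrarily often and
every move could add an error. Two algorithms follow, each of which
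finds the winner up to a prescribed tolerance.
\begin{itemize}
\item The first handles parity objectives combined with any number of
  energy constraints, with weights of both signs.
\item The second handles parity objectives on automata whose
  transitions test stopwatches, or variables governed by differential
  equations, provided that each variable is reset within bounded time.
  For stopwatches the problem is EXPTIME-complete. A special case is
  the approximation of Pareto frontiers in time-bounded games.
\end{itemize}

Our second result concerns value iteration, the symbolic procedure
of~\cite{ABM04,BCFL04}. It always converges, but to the value of a
game in which the regions are closed. We prove that this is the true
value for a class of games that we call \emph{tame}. The class
contains those of~\cite{BMR18} and~\cite{VO26}, and also every game
with non-negative weights, with no condition on clocks, cycles or
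time. For non-negative weights, the controller consequently has
almost-optimal strategies that are memoryless and use boundedly many
moves. This result comes without a rate of convergence: it
approximates the value from above, but gives no stopping criterion.

\section{Weighted timed games}\label{sec:prelim}

\paragraph{Clocks, guards and regions}
Let $X$ be a set of $n\geq1$ clocks. For a valuation
$\nu\in\R_{\geq0}^X$, we write $\nu+d$ for the valuation after a delay
$d$, and $\nu[Y:=0]$ for the valuation after a reset of the clocks in
$Y$. A guard is a conjunction of comparisons, strict or not, between a
clock and an integer. As in~\cite{BMR18}, clocks are bounded: there is
an integer $M\geq1$ such that every guard implies $x\leq M$ for all
$x\in X$.

Two valuations of $[0,M]^X$ lie in the same \emph{region} if they
agree on every comparison of a clock, or of a difference of two
clocks, with an integer. A region $r$ is the relative interior of a
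convex polytope $\bar r$. Hence
\begin{equation}\label{eq:convex}
  (1-\theta)\bar\nu+\theta\nu\in r
  \qquad\text{for all }\bar\nu\in\bar r,\ \nu\in r,\ \theta\in(0,1].
\end{equation}

\paragraph{Weighted timed games}
A \emph{timed game} $\G$ has a finite set $L$ of locations, each owned
by \Min{} or \Max{}, an initial location $\ell_0$, a set of target
locations, and finitely many transitions $\delta=(\ell,g,Y,\ell')$. In
a configuration $(\ell,\nu)$ where $\ell$ is not a target, the owner
of $\ell$ chooses a \emph{move}: a delay $d\geq0$ and a transition
$\delta$ from $\ell$ whose guard $g$ holds in $\nu+d$. The next
configuration is $(\ell',(\nu+d)[Y:=0])$. A \emph{play} is a sequence
of consecutive moves. The \emph{date} $t_i$ of its $i$-th transition
is the sum of its first $i$ delays. A strategy maps each finite play
ending in a location of its owner to a move.

A \emph{weight function} $\wt$ assigns an integer to each transition,
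and an integer \emph{rate} to each location. The move above has weight
$d\cdot\wt(\ell)+\wt(\delta)$, and the weight of a finite play is the
sum over its moves. A \emph{weighted timed game} (WTG) is a timed game
with one weight function. Its value $\Val(\ell,\nu)$ is the infimum
over strategies of \Min{} of the supremum over strategies of \Max{} of
the weight of the outcome. An outcome that reaches no target has
weight $+\infty$.

\paragraph{Region, closure and digital games}
A \emph{state} is a pair $q=(\ell,r)$ of a location and a region. An
\emph{edge} $e$ from $q$ consists of a transition $(\ell,g,Y,\ell')$
and a region $r''$ that satisfies $g$ and is reached from $r$ by a
delay, possibly null. It leads to $(\ell',r''[Y:=0])$. A delay
$d\geq0$ is \emph{legal} for $e$ at $\nu\in r$ if $\nu+d\in r''$.
Every play follows a path of this \emph{region graph}. We keep only
the states reachable from $(\ell_0,\mathbf0)$, and we assume that each
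of them is a target or has an outgoing edge. The next lemma is
standard, and is proved in Appendix~\ref{app:delays}.

\begin{lemma}\label{lm:delays}
For each edge $e$ as above there are two functions $\lo_e$ and
$\hi_e$, each equal to $0$ or of the form $\nu\mapsto c-\nu(x)$ with
$c\in\Z$, such that:
\begin{enumerate}
\item for $\nu\in\bar r$, the set
  $\{d\geq0\mid\nu+d\in\overline{r''}\}$ is the non-empty interval
  $[\lo_e(\nu),\hi_e(\nu)]$;
\item for $\nu\in r$, the legal delays form a non-empty interval with
  the same endpoints. Whether it is a point, open, or closed on the
  left only, depends on $e$ and not on $\nu$.
\end{enumerate}
\end{lemma}

The \emph{closure game} $\CG$ has configurations $((\ell,r),\nu)$ with
$\nu\in\bar r$. A move consists of an edge $e$ and any delay in
$[\lo_e(\nu),\hi_e(\nu)]$. Owners, resets and weights are those of
$\G$. Closures of this kind appear in~\cite{JT07,MPR22}.

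The \emph{digital game} $\CG_N$ is the restriction of $\CG$ to
valuations and delays that are multiples of $1/N$. It is finite, with
at most $(N+1)^n$ configurations per state. It is a variant of the
corner-point abstraction~\cite{BBL08}, refined as in~\cite{BMR18}.

\paragraph{Value iteration}
Let $\Val^0$ be $0$ on targets and $+\infty$ elsewhere. Let
$\Val^{j+1}$ be $0$ on targets and, at any other configuration $c$,
\begin{equation}\label{eq:vi}
  \Val^{j+1}(c)=\mathop{\mathrm{opt}}_{c\to c'}
  \big[\wt(c\to c')+\Val^j(c')\big],
\end{equation}
where $\mathrm{opt}$ is an infimum for \Min{} and a supremum for
\Max{}. This is the value when \Min{} must reach a target within $j+1$
moves. So the sequence is non-increasing and bounded below by $\Val$.
Each $\Val^j$ is definable in linear arithmetic, hence piecewise
linear and computable~\cite{ABM04}.

\section{Results}\label{sec:results}

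The value of a WTG is computable with one clock~\cite{BLMR06,MPR22},
and for \emph{divergent} games, in which no cycle has weight close to
$0$~\cite{BCFL04,BMR17}. Timed games with an energy objective are
undecidable~\cite{BCR14}. Several weights have been studied for one
player~\cite{BBL08,FSSW18}. With two players, the budgets that \Min{}
can achieve need not form a convex set, so the problem does not reduce
to one weight by taking linear combinations.

For hybrid automata, a single stopwatch makes reachability
undecidable~\cite{HKPV98}. Games are decidable for initialised
rectangular automata~\cite{HHM99}, and for bounded rectangular
automata controlled at a fixed sampling rate~\cite{HK99}. Allowing a
tolerance is a known remedy in the verification of safety
properties~\cite{Fra99,Rat14}. We obtain it for games in dense time,
with exact clock guards and no lower bound on delays.

For a finite play $\rho$ and a time interval $I$, let
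$\occ_\rho(I)\in\R^L$ list the time that $\rho$ spends in each
location during $I$.

\begin{definition}
A finite play $\rho$ of $\G$ and a finite play $\rho'$ of $\CG_N$ are
\emph{$\eps$-close} if they follow the same path, their dates satisfy
$|t_i-s_i|\leq\eps$ for all $i$, and every bounded interval $I$
satisfies
\[\|\occ_\rho(I)-\occ_{\rho'}(I)\|_1\leq\eps\,(1+|I|).\]
Infinite plays are $\eps$-close if their prefixes of equal length are.
\end{definition}

\begin{theorem}\label{thm:bisim}
Let $\G$ be a timed game, $\eps\in(0,1]$, and
$N=\lceil4(n+2)/\eps\rceil\cdot\lceil4(|L|+1)/\eps\rceil$. There is a
relation between finite plays of $\G$ and of $\CG_N$ from
$(\ell_0,\mathbf0)$ with the following properties. It relates the
empty plays, and related plays are $\eps$-close. Whenever one of two
related plays is extended by a move, the other can be extended so that
they remain related.

Consequently, for every strategy of either player in either game, the
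same player has a strategy in the other game each of whose outcomes is
$\eps$-close to an outcome of the first strategy.
\end{theorem}

For the applications, consider a game without targets, with a parity
condition on its transitions. Reachability and conditions on the
divergence of time~\cite{AFHMS03} are encoded as usual. An objective
is a family of sets of plays $\Omega_\gamma$ that grows with a
tolerance $\gamma\in\R$. The \emph{gap problem} asks, given a rational
$\gamma>0$, to output a true statement among the following two:
\begin{center}
``\Min{} can enforce $\Omega_\gamma$''\qquad or \qquad
``\Max{} can enforce the complement of $\Omega_{-\gamma}$''.
\end{center}

An \emph{energy objective} is given by weight functions
$\wt_1,\dots,\wt_k$ and a budget $b\in\Q^k$. A play is in
$\Omega_\gamma$ if it satisfies the parity condition and each prefix
$\rho$, of duration $t$, satisfies $\wt_j(\rho)\leq b_j+\gamma(1+t)$
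for all $j$.

A \emph{hybrid objective} is given by observers and tests. An
\emph{observer} is a vector of real variables $y$ attached to a clock.
It starts at $0$, returns to $0$ whenever that clock is reset, and
follows $\dot y=f_\ell(y)$ in location $\ell$. In the maximum norm,
the fields $f_\ell$ are bounded by $W\geq1$ and are
$\Lambda$-Lipschitz. They can be evaluated to any precision in
polynomial time. Stopwatches are the case of constant fields, where
$\Lambda=0$.

Each transition carries a \emph{test}, that is, a conjunction of
constraints $y_j\leq c$ or $y_j\geq c$ on the variables of the
observers, with $c\in\Q$. It is evaluated before resets and is charged
to one of the players. A guard of a hybrid automaton is thus a test
charged to the player who moves. To define $\Omega_\gamma$, relax by
$\gamma$ the constraints charged to \Min{}, and tighten by $\gamma$
those charged to \Max{}. A play is in $\Omega_\gamma$ if the first
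test that fails is charged to \Max{}, or if no test fails and the
parity condition holds.

\begin{theorem}\label{thm:gap}
The gap problem is decidable for all timed games with:
\begin{enumerate}
\item an energy objective, in exponential time if $k$ and the number
  of priorities are fixed;
\item a hybrid objective, in time exponential in the size of the input
  and in $\Lambda M$. For constant fields, it is EXPTIME-complete.
\end{enumerate}
\end{theorem}

By shifting constants, the same algorithms establish that \Min{} can
enforce the exact objective $\Omega_0$ whenever she can enforce
$\Omega_{-\gamma}$.

We now return to one weight and a reachability objective. Below, SCC
stands for a strongly connected component of the region graph, and
plays may start at any valuation of the first region of their path.

\begin{definition}
An SCC is \emph{tame} if for every $m$ there is $K$ such that, for
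each finite path $\pi$ in the SCC, if some play following $\pi$ has
weight at least $-m$, then all plays following $\pi$ have weight at
least $-K$. A WTG is tame if all its SCCs are.
\end{definition}

\begin{proposition}\label{prop:tame}
An SCC is tame in each of the following cases:
\begin{enumerate}
\item all plays following its cycles have weight at least $0$;
\item all plays following its cycles have weight in
  $(-\infty,-1]\cup\{0\}$;
\item the plays that stay in it have bounded duration.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:tame}. Case~1 covers all games with
non-negative weights. Cases~1 and~2 together cover the
almost-divergent games of~\cite{BMR18}, and case~3 covers the
time-bounded games of~\cite{VO26}.

\begin{theorem}\label{thm:vi}
In every WTG, the sequence $(\Val^j)_j$ converges to the value of the
closure game. If the WTG is tame, this limit is $\Val$. On each state,
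$\Val$ is then constantly $+\infty$, constantly $-\infty$, or bounded
and uniformly continuous. In the last case the convergence is uniform.
\end{theorem}

Sections~\ref{sec:bisim}, \ref{sec:gap} and~\ref{sec:vi} prove the
three theorems in turn.

\section{Matching dense and digital plays}\label{sec:bisim}

Put $H=\lceil4(n+2)/\eps\rceil$, $h=1/H$ and $\eta=1/N$, so that $h$
is a multiple of $\eta$. We cut the time axis into \emph{cells}
$[p,p+h)$ with $p\in h\Z$. Write $\lfloor a\rfloor$ for the largest
multiple of $\eta$ not exceeding $a$.

The relation is defined by two invariants. The first keeps the two
plays in the same cell and on the same path, in the spirit of
digitisation~\cite{HMP92}. The second rounds the total time spent in
each location within a cell, instead of rounding individual delays.
Carrying remainders in this way is the idea of sum-up rounding in
optimal control~\cite{SBD12}. Here it must be done online, in both
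directions, and without violating any guard.

\paragraph{Aligned plays}
Let $\rho$ and $\rho'$ be finite plays of $\G$ and $\CG_N$ that follow
the same path, with durations $t$ and $s$ and last valuations $\nu$
and $v$. Let $\tau_x=t-\nu(x)$ and $\sigma_x=s-v(x)$ be the dates of
the last reset of $x$ in each play. The \emph{marks} are the pairs
\[(t,s),\qquad(\tau_x+m,\sigma_x+m)\quad(x\in X,\ m\in\Z),\qquad
(p,p)\quad(p\in h\Z).\]
The plays are \emph{aligned} if the marks form the graph of a
non-decreasing function $\varphi$. Its domain $P$ is discrete, and its
values lie in $\eta\Z$. If the plays are aligned and $t\in[p,p+h)$,
then $s\in[p,p+h]$.

For $t'\geq t$, let $t'_-$ and $t'_+$ be the points of $P$ closest to
$t'$ with $t'_-\leq t'\leq t'_+$. Call $(t',s')$ \emph{admissible} if
$s'\in\eta\Z$ and $\varphi(t'_-)\leq s'\leq\varphi(t'_+)$. Given an
edge $e$, call a date $t'$ or $s'$ \emph{possible} if the
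corresponding play can be extended by $e$ at that date.

\begin{lemma}\label{lm:align}
Let $\rho,\rho'$ be aligned and let $e$ be an edge from their last
state.
\begin{enumerate}
\item If $t'$ is possible and $(t',s')$ is admissible, then $s'$ is
  possible and the extended plays are aligned.
\item Every possible date of either play belongs to an admissible pair
  of possible dates.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha=t+\lo_e(\nu)$ and $\beta=t+\hi_e(\nu)$. By
Lemma~\ref{lm:delays}, each of them is $t$ or of the form $\tau_x+c$.
Hence $\alpha,\beta\in P$, with $\varphi(\alpha)=s+\lo_e(v)$ and
$\varphi(\beta)=s+\hi_e(v)$. The possible dates of $\rho'$ are
therefore the multiples of $\eta$ in
$[\varphi(\alpha),\varphi(\beta)]$.

(1) We have $\alpha\leq t'_-\leq t'_+\leq\beta$, so $s'$ is possible.
By admissibility, $(t',s')$ is compatible with the old marks: adding
it leaves the graph of a non-decreasing function. After removing the
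mark of the current dates, the remaining old marks are invariant under
integer translations. So all pairs $(t'+m,s'+m)$ are compatible with
them, and with each other. These pairs include all the new marks.

(2) Given $t'$, take $s'=\varphi(t'_-)$ and apply (1). Given $s'$,
take $t'=\alpha$ if $\alpha=\beta$. Otherwise choose consecutive
points $a<b$ of $P\cap[\alpha,\beta]$ with
$\varphi(a)\leq s'\leq\varphi(b)$, and take any $t'\in(a,b)$.\qed
\end{proof}

\paragraph{Good and bad cells}
The play $\rho$ \emph{enters} the cell $[p,p+h)$, for $p>0$, during
its first move that ends at a date at least $p$. The cell is
\emph{bad} if, for the reset dates at the start of that move, some
point $\tau_x+m$ lies in $(p,p+h)$. Otherwise it is \emph{good}. The
first cell is good.

A reset made inside a cell adds no point of $P$ to that cell, apart
from its own date. Hence, while $\rho$ enters or occupies a good cell,
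\begin{equation}\label{eq:good}
  P\cap\big(\max(t,p),\,p+h\big)=\emptyset.
\end{equation}

\begin{lemma}\label{lm:bad}
Among $H$ consecutive cells, at most $n$ are bad.
\end{lemma}
\begin{proof}
Suppose that the same clock makes the cells starting at $p<p'$ bad,
through points $\tau+m$ and $\tau'+m'$. If $\tau'=\tau$, then $m'>m$.
Otherwise the clock was reset in between, so $\tau'\geq p$; also
$m'\geq1$, because $\tau'<p'$. In both cases $\tau'+m'\geq p+1$. Thus
$p'+h>p+1$, and so $p'\geq p+1$.\qed
\end{proof}

For a given cell, let $a_\ell$ and $b_\ell$ be the times that $\rho$
and $\rho'$ have spent so far in location $\ell$ during that cell. The
cell is
\begin{itemize}
\item \emph{synchronised} if $b_\ell=\lfloor a_\ell\rfloor$ for all
  $\ell$;
\item \emph{saturated} if
  $\sum_\ell\min(a_\ell,b_\ell)\geq h-(|L|+1)\eta$.
\end{itemize}
A cell in which no time has been spent is synchronised, and a
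saturated cell stays saturated. We say that $\rho$ and $\rho'$ are
\emph{related} if they are aligned and every good cell entered so far
is synchronised or saturated. The empty plays are related.

\begin{lemma}\label{lm:step}
If one of two related plays is extended by a move, the other can be
extended so that they remain related.
\end{lemma}
\begin{proof}
Let $\ell$ be the current location and $e$ the edge of the move. We
first make an observation about a synchronised current cell $[p,p+h)$,
in which necessarily $0\leq t-s\leq|L|\eta$. If $\rho$ waits $d$ and
$\rho'$ waits $d'\geq d$ in $\ell$, both within the closure of the
cell, then afterwards
\begin{equation}\label{eq:sat}
  \sum_{\ell'}\min(a_{\ell'},b_{\ell'})\geq(s-p)+d
  \geq(t+d-p)-|L|\eta.
\end{equation}
So the cell becomes saturated if $t+d\geq p+h-\eta$.

By Lemma~\ref{lm:align}, there is an admissible pair $(t^*,s^*)$ of
possible dates, one of which is the date of the given move. Let
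$[p,p+h)$ now denote the cell of $t^*$. If $t<p$, then $s\leq p\leq
s^*$, and we first let both plays wait until date $p$. By
\eqref{eq:sat}, every good cell that is completed in this way ends up
saturated. In this case we write $t=s=p$ from now on; note that
$(p,p)$ is also a mark.

If the cell $[p,p+h)$ is bad or saturated, we use $(t^*,s^*)$. We do
the same if $t^*=t$, since then $s^*=s$.

In the remaining case the cell is good and synchronised, and
$t<t^*<p+h$. By \eqref{eq:good}, no point of $P$ lies in $(t,p+h)$.
The endpoints of the interval of possible dates of $\rho$ are in $P$,
so every $t'\in(t,p+h)$ is possible. Moreover, $(t',s')$ is admissible
for every $s'\in[s,p+h]\cap\eta\Z$. By Lemma~\ref{lm:align} any such
pair preserves alignment. We choose one as follows.
\begin{itemize}
\item If $t'=t^*$ is given, put
  $s'=s+\lfloor a_\ell+t'-t\rfloor-\lfloor a_\ell\rfloor$. The cell
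  stays synchronised, and $s\leq s'\leq t'$.
\item If $s'=s^*$ is given and $d'=s'-s$ satisfies $t+d'<p+h$, put
  $t'=t+d'+\xi$. Here $\xi>0$ is small enough that $t'<p+h$ and
  $\lfloor a_\ell+\xi\rfloor=\lfloor a_\ell\rfloor$. As $d'$ is a
  multiple of $\eta$, the cell stays synchronised.
\item If $s'=s^*$ is given and $t+d'\geq p+h$, take any $t'$ with
  $\max(t,p+h-\eta)<t'<p+h$. Then $t'-t\leq d'$, and the cell becomes
  saturated by \eqref{eq:sat}.\qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:bisim}]
Keep only the pairs of plays all of whose prefixes are related.
Lemma~\ref{lm:step} gives the extension property, and alignment gives
$|t_i-s_i|\leq h\leq\eps$.

Consider the error $\sum_\ell|a_\ell-b_\ell|$ in one cell. It is at
most $2h$ in any cell or part of a cell, and at most $|L|\eta$ in a
synchronised cell. In a saturated cell it equals
$\sum_\ell a_\ell+\sum_\ell b_\ell-2\sum_\ell\min(a_\ell,b_\ell)$,
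which is at most $2(|L|+1)\eta$.

An interval $I$ consists of at most two partial cells and at most
$H|I|$ whole cells. By Lemma~\ref{lm:bad}, at most $n(1+|I|)$ of the
whole cells are bad. Therefore
\[\|\occ_\rho(I)-\occ_{\rho'}(I)\|_1
  \leq4h+2hn(1+|I|)+2(|L|+1)\eta H|I|\leq\eps(1+|I|),\]
since $(2n+4)h\leq\eps/2$ and $2(|L|+1)\eta H\leq\eps/2$.

To transfer a strategy, its owner maintains a related play that
conforms to it. On her turns, she computes the move of the strategy
and plays the answer given by Lemma~\ref{lm:step}. On the opponent's
turns, she records the answer to his move.\qed
\end{proof}

\section{Approximation of energy and hybrid games}\label{sec:gap}

Close plays take the same transitions, so they agree on the parity
condition. It remains to compare their weights and observers, and to
solve the finite game.

\paragraph{Energy objectives}
Let $W\geq1$ bound all rates in absolute value, and take
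$\eps=\min(1,\gamma/2W)$. For $\eps$-close prefixes $\rho,\rho'$,
where $\rho$ has duration $t$, use the interval $I=[0,t+\eps]$ to get
\[|\wt_j(\rho)-\wt_j(\rho')|\leq W\eps(1+t+\eps)\leq\gamma(1+t).\]
After scaling, $\CG_N$ with objective $\Omega_0$ is a finite
multi-dimensional energy parity game with a given initial credit. Such
games are determined, since the objective is Borel. They are
decidable, in pseudo-polynomial time if the dimension and the number
of priorities are fixed~\cite{CJLS17}. The game has exponential size
and exponential weights.

We transfer the winner's strategy to $\G$ by Theorem~\ref{thm:bisim}.
By the inequality above, it enforces $\Omega_\gamma$ if the winner is
\Min{}, and the complement of $\Omega_{-\gamma}$ if the winner is
\Max{}. This proves Theorem~\ref{thm:gap}(1).

\paragraph{Hybrid objectives}
Along a play of $\CG_N$ we compute an estimate $\hat y$ of each
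observer. It is set to $0$ initially and at each reset of the
observer. For each elapsed time $\eta$ in a location $\ell$, it is
replaced by a point with coordinates in $\eta^2\Z$ that is within
$\eta^2$ of $\hat y+\eta f_\ell(\hat y)$. The attached clock is
bounded by $M$, so there are at most $MN$ updates between two resets.
Hence $\|\hat y\|\leq M(W+1)$.

\begin{lemma}\label{lm:observer}
Let $C=3W(1+M)(1+\Lambda M)e^{\Lambda M}$. At each transition of two
$\eps$-close plays, the value of an observer in the play of $\G$ is
within $C\eps$ of its estimate in the play of $\CG_N$.
\end{lemma}
\begin{proof}
Let $t$ and $s$ be the dates of the transition in the two plays, and
$\tau$ and $\sigma$ the dates of the previous reset. Let $y$ on
$[\tau,t]$ and $z$ on $[\sigma,s]$ be the exact trajectories of the
observer. Put $u_0=\max(\tau,\sigma)$ and $u_1=\min(t,s)$.

If $u_0>u_1$, both intervals have length at most $2\eps$, and
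$\|y(t)-z(s)\|\leq4W\eps$. Otherwise
$\|y(u_0)-z(u_0)\|\leq W\eps$. For $u\in[u_0,u_1]$, let $\ell(u)$ be
the location of the dense play $\rho$, and let
$D(u)=\occ_\rho([u_0,u])-\occ_{\rho'}([u_0,u])$. Then
$\|D(u)\|_1\leq\eps(1+M)$ and, almost everywhere,
\[\dot y-\dot z=\big(f_{\ell(u)}(y)-f_{\ell(u)}(z)\big)
  +\sum_\ell f_\ell(z)\,\dot D_\ell.\]
Each function $f_\ell\circ z$ is bounded by $W$ and is
$\Lambda W$-Lipschitz. Integration by parts thus bounds the integral
of the last sum over $[u_0,u]$ by $\eps(1+M)W(1+\Lambda M)$. We apply
Gr\"onwall's inequality, and add $W\eps$ for the time after $u_1$. In
both cases we obtain $\|y(t)-z(s)\|\leq\frac23C\eps$.

Finally, each update multiplies the error between $\hat y$ and $z$ by
at most $1+\Lambda\eta$, and adds at most $(\Lambda W+1)\eta^2$. After
at most $MN$ updates this error is at most
$M(\Lambda W+1)\eta e^{\Lambda M}\leq\frac13C\eps$, because
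$\eta\leq\eps$.\qed
\end{proof}

Take a rational $\eps\leq1$ of the order of $\gamma/C$, with
$C\eps\leq\gamma$. Form the product of $\CG_N$ with the estimates, and
evaluate the tests on the estimates with tolerance $0$. The first
failed test sends the play to a sink that is losing for the player
charged with it. This is a finite parity game with at most
\begin{equation}\label{eq:size}
  (N+1)^n\,\big(2M(W+1)N^2+1\big)^k
\end{equation}
vertices per state of the region graph, where $k$ is the total number
of variables of the observers. It can be solved in time exponential in
the size of the input and in $\Lambda M$.

Suppose that \Min{} wins it, and transfer her strategy to $\G$.
Consider an outcome, with tolerance $\gamma$, and the digital play
close to it. By Lemma~\ref{lm:observer}, a test charged to \Min{} that
succeeds in the digital play succeeds in the outcome. A test charged
to \Max{} that fails in the digital play fails in the outcome. Hence
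the outcome is in $\Omega_\gamma$. The argument for \Max{} and
$\Omega_{-\gamma}$ is symmetric.

Without observers, the gap problem contains reachability timed games,
which are EXPTIME-hard~\cite{JT07}. This completes the proof of
Theorem~\ref{thm:gap}.

\begin{corollary}\label{cor:pareto}
Consider a timed game with targets, a clock that is never reset, and
$k$ weight functions that are non-negative on transitions and have
arbitrary rates. Given $b\in\Q^k$ and a rational $\gamma>0$, one can
output in exponential time a true statement among the following two:
\Min{} can reach a target with every weight at most $b_j+\gamma$; or
\Max{} can prevent this with $b_j-\gamma$ in place of $b_j+\gamma$.
\end{corollary}
\begin{proof}
Attach to that clock an observer whose constant fields are the rates.
Store the cumulated transition weights in the location, capped above
$\|b\|_\infty+\gamma+WM$. Charge to \Min{} a test of the budget on
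each transition into a target. The number of locations becomes
exponential. The bound \eqref{eq:size} stays exponential, since $N$ is
linear in $|L|$, and two priorities suffice.\qed
\end{proof}

\section{Convergence of the symbolic algorithm}\label{sec:vi}

\paragraph{The limit of value iteration}
Define $\overline V^j$ by the recurrence \eqref{eq:vi} in the closure
game. For a state $q=(\ell,r)$, write $\overline V^j_q$ for its
restriction to $\bar r$. We parametrise the delays of an edge $e$ by
\[d_e(\nu,\lambda)=(1-\lambda)\lo_e(\nu)+\lambda\,\hi_e(\nu),
  \qquad\lambda\in[0,1].\]
The weight and the successor valuation are continuous in
$(\nu,\lambda)$. By induction on $j$, each $\overline V^j_q$ is
therefore constantly $+\infty$, or finite and continuous. It coincides
with $\Val^j$ on $r$, because the legal delays are dense in
$[\lo_e(\nu),\hi_e(\nu)]$.

Let $U=\inf_j\overline V^j$. Each $U_q$ is constantly $+\infty$, or is
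upper semicontinuous and bounded above. On $r$, we have
$U_q=\lim_j\Val^j\geq\Val$. The next lemma is the classical
compactness argument of dynamic programming (see~\cite{Sch75}).

\begin{lemma}\label{lm:closure}
In $\CG$, \Max{} has a strategy $\bar\sigma$ such that, along every
conforming play, the weight accumulated so far plus the current value
of $U$ never decreases. Hence $U$ is the value of $\CG$.
\end{lemma}
\begin{proof}
Every move $c\to c'$ of \Min{} satisfies
$\overline V^{j+1}(c)\leq\wt(c\to c')+\overline V^j(c')$, and we let
$j$ tend to infinity.

At a configuration $c$ of \Max{}, let $Z_j$ be the set of moves
$(e,\lambda)$ with $\wt(c\to c')+\overline V^j(c')\geq U(c)$. It is
compact. It is non-empty, since the supremum in \eqref{eq:vi} is
attained and $\overline V^{j+1}(c)\geq U(c)$. The sets $Z_j$ decrease,
so some move lies in all of them, and $\bar\sigma$ plays such a move.

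As $U=0$ on targets, $\bar\sigma$ guarantees $U$. Conversely, the
value of $\CG$ is at most $\overline V^j$ for all $j$.\qed
\end{proof}

\paragraph{Back from the closure}
The strategy $\bar\sigma$ may move to the boundary of a region, which
$\G$ forbids. \Max{} avoids this by mixing it with an arbitrary play
of $\G$, in a proportion $\theta$ that is fixed once and for all.
Convex combinations of plays following the same path are taken on
valuations and delays, and the weight is affine under this operation.

\begin{lemma}\label{lm:blend}
Let $q=(\ell,r)$, $\bar\nu\in\bar r$, $\nu^\circ\in r$ and
$\theta\in(0,1]$. From $(\ell,(1-\theta)\bar\nu+\theta\nu^\circ)$,
\Max{} has a strategy in $\G$ such that every conforming play is of
the form $(1-\theta)\bar\rho+\theta\rho^\circ$. Here $\bar\rho$ is a
play of $\CG$ from $\bar\nu$ that conforms to $\bar\sigma$, and
$\rho^\circ$ is a play of $\G$ from $\nu^\circ$ along the same path.
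\end{lemma}
\begin{proof}
\Max{} maintains $\bar\rho$ and $\rho^\circ$. Let $\bar\nu$,
$\nu^\circ$ and $\nu=(1-\theta)\bar\nu+\theta\nu^\circ$ denote the
current valuations.

On his turn, $\bar\sigma$ gives an edge $e$ and a delay $\bar d$. He
picks any delay $d^\circ$ that is legal for $e$ at $\nu^\circ$, and
plays $e$ with delay $(1-\theta)\bar d+\theta d^\circ$. This is legal
by \eqref{eq:convex}.

On \Min{}'s turn, write her delay as $d_e(\nu,\lambda)$. He extends
$\bar\rho$ with $d_e(\bar\nu,\lambda)$, and $\rho^\circ$ with
$d_e(\nu^\circ,\lambda)$, which is legal by Lemma~\ref{lm:delays}(2).
Since $d_e(\cdot,\lambda)$ is affine and resets are linear, the
decomposition is preserved.\qed
\end{proof}

\begin{lemma}\label{lm:lower}
Let $\G$ be tame, $q=(\ell,r)$, and $\bar\nu\in\bar r$ with
$U_q(\bar\nu)$ finite. Then $U_q$ is bounded, and there is $K$ such
that, for all $\nu^\circ\in r$ and $\theta\in(0,1]$,
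\begin{equation}\label{eq:lower}
  \Val\big(\ell,(1-\theta)\bar\nu+\theta\nu^\circ\big)
  \geq(1-\theta)\,U_q(\bar\nu)-\theta K.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on the SCCs, from the bottom up. Choose
$B\geq|U_q(\bar\nu)|$ that bounds all finite values of $U$ from above.
By induction, we may also take it to bound $|U_{q'}|$ for every state
$q'$ of a lower SCC on which $U$ takes a finite value.

Let $(1-\theta)\bar\rho+\theta\rho^\circ$ be an outcome of the
strategy of Lemma~\ref{lm:blend} that reaches a target. By
Lemma~\ref{lm:closure}, $\wt(\bar\rho)\geq U_q(\bar\nu)$, and $U$ is
finite all along $\bar\rho$. Cut the path into maximal segments that
stay in one SCC. Each segment starts at the initial configuration or
in a lower SCC. So $U\geq-B$ at its start and $U\leq B$ at its end,
and the weight of $\bar\rho$ on it is at least $-2B$.

On such a segment, mixing $\bar\rho$ with a small enough proportion of
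$\rho^\circ$ gives a play of $\G$, by \eqref{eq:convex}, of weight at
least $-2B-1$. Tameness then bounds the weight of $\rho^\circ$ on the
segment from below, in terms of $B$ only. The numbers of segments and
of edges between them are at most the number of states. Hence
$\wt(\rho^\circ)\geq-K$ for a constant $K$ that does not depend on
$\nu^\circ$, $\theta$ or the outcome. This proves \eqref{eq:lower}.

Taking $\theta=1$ gives $U_q\geq\Val\geq-K$ on $r$. By upper
semicontinuity, $U_q\geq-K$ on $\bar r$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:vi}]
The first claim is Lemma~\ref{lm:closure}. Let $\G$ be tame and
$q=(\ell,r)$. By Lemma~\ref{lm:lower}, $U_q$ is constantly $-\infty$,
constantly $+\infty$, or bounded.

In the first case, $\Val\leq U_q=-\infty$. In the second, no play
conforming to $\bar\sigma$ reaches a target, so Lemma~\ref{lm:blend}
gives $\Val=+\infty$. In the third, apply \eqref{eq:lower} with
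$\bar\nu=\nu^\circ\in r$ and let $\theta$ tend to $0$. This gives
$\Val=U_q$ on $r$.

It remains to show that a bounded $U_q$ is continuous. Fix
$\bar\nu\in\bar r$. By \eqref{eq:lower} and upper semicontinuity,
$U_q\geq(1-\theta)U_q(\bar\nu)-\theta K$ on the set
$(1-\theta)\bar\nu+\theta\bar r$. As $\bar r$ is a polytope, this set
is a neighbourhood of $\bar\nu$ in $\bar r$ for every
$\theta\in(0,1]$. So $U_q$ is also lower semicontinuous. It is thus
continuous on the compact set $\bar r$, and the convergence is uniform
by Dini's theorem.\qed
\end{proof}

\begin{corollary}\label{cor:nonneg}
For tame WTGs and $c\in\Q$, the inequality $\Val(\ell_0,\mathbf0)<c$
is semi-decidable. For every WTG with non-negative weights, the
following hold on the configurations of finite value.
\begin{enumerate}
\item If $\eta>0$ is added to the weight of every transition, which
  makes the game divergent up to scaling, then the value tends
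  uniformly to $\Val$ as $\eta$ tends to $0$.
\item For every $\eps>0$, \Min{} has a memoryless strategy that
  reaches a target in boundedly many moves, with weight at most
  $\Val+\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, compute $\Val^j(\ell_0,\mathbf0)$ until it falls
below $c$. For (1), the modified value lies between $\Val$ and
$\Val^j+j\eta$ for every $j$.

For (2), choose $j\geq1$ with $\Val^j\leq\Val+\eps/2$ everywhere. Put
$\eta=\eps/2j$ and $\Phi=\min_{i\leq j}(\Val^i+i\eta)$, so that
$0\leq\Phi\leq\Val+\eps$. At a non-target configuration $c$ with
$\Phi(c)$ finite, the minimum is attained for some $i\geq1$. By
\eqref{eq:vi}, all moves of \Max{} and some move of \Min{} satisfy
$\wt(c\to c')+\Phi(c')\leq\Phi(c)-\eta/2$. Let \Min{} play such a
move. Then $\Phi$ drops by at least $\eta/2$ at each move, and the
total weight is at most the initial value of $\Phi$.\qed
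\end{proof}

\paragraph{Discussion}
One example shows the limits of both main theorems. It has clocks
$x,y\leq1$, and its rates and transition weights are $0$ unless stated
otherwise.
\begin{itemize}
\item From $\ell_0$, \Max{} goes to $\ell_1$ with guard $0<x<1$,
  resetting $y$.
\item From $\ell_1$, with guard $y=0$, \Min{} goes to the target or to
  $\ell_2$.
\item From $\ell_2$, \Max{} goes to the target with guard $y=0$ and
  weight $-1$, or to $\ell_3$ with guard $x=1$, resetting $x$.
\item From $\ell_3$, which has rate $-1$, \Min{} goes to $\ell_1$ with
  guard $y=1$, resetting $y$.
\end{itemize}
If the first delay is $a>0$, each turn of the cycle has weight $-a$
and restores the valuation. \Min{} can loop until the weight is at
most $-1$, and \Max{} can stop the play at his first visit to
$\ell_2$. Hence $\Val(\ell_0,\mathbf0)=-1$. Against a bounded number
of moves, \Max{} takes $a$ small and never stops, so
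$\Val^j(\ell_0,\mathbf0)=0$ for all $j\geq2$. Tameness therefore
cannot be dropped from Theorem~\ref{thm:vi}, even when all values are
finite.

Moreover, every digital game $\CG_N$ has value $0$, since \Max{} may
take $a=0$ in it. So the error in Theorem~\ref{thm:bisim} cannot be
made small independently of the duration.

\section{Conclusion}

Both approximation schemas of~\cite{BMR18} extend far beyond
almost-divergence. Finite games approximate every timed game with a
small error per time unit, which suffices for several weights and for
hybrid dynamics over an infinite horizon. Value iteration converges to
the value of every tame game, and in particular of every game with
non-negative weights.

We have given no rate for this convergence, so Theorem~\ref{thm:vi} is
not a two-sided approximation algorithm. We have also not treated
concurrent games. There, the answers of Lemma~\ref{lm:step} would have
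to preserve the order between the delays proposed by the two players.

\appendix

\section{Proofs of Section~\ref{sec:prelim}}\label{app:delays}

\begin{proof}[of Lemma~\ref{lm:delays}]
Delays preserve differences of clocks, so $r$ and $r''$ satisfy the
same constraints on differences. The other constraints of $r''$ have
the form $x=c$ or $c<x<c+1$. Applied to $\nu+d$, and together with
$d\geq0$, they give finitely many lower and upper bounds on $d$. Each
bound is $0$ or of the form $c-\nu(x)$.

The order between two such bounds is the same at all points of $r$.
Let $\lo_e$ be a largest lower bound and $\hi_e$ a smallest upper
bound on $r$. Whether they coincide, and whether they are strict, does
not depend on $\nu\in r$. Some $\nu\in r$ has a legal delay, so all
do. If $\lo_e<\hi_e$, then $r''$ has no constraint $x=c$, and the
upper bound is strict. This proves (2).

The closure $\overline{r''}$ is obtained by making all constraints
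non-strict. By continuity, $\lo_e$ and $\hi_e$ remain extremal on
$\bar r$, with $\lo_e\leq\hi_e$. This proves (1).\qed
\end{proof}

\section{Proofs of Section~\ref{sec:results}}\label{app:tame}

\begin{proof}[of Proposition~\ref{prop:tame}]
Let $R$ be the number of states, and let $w$ bound the absolute weight
of a move. By jumping from each state to its last occurrence, any path
splits into cycles and fewer than $R$ other edges. In case~1, every
play in the SCC therefore has weight at least $-Rw$, and the SCC is
tame.

In case~2, the same splitting shows that every play in the SCC has
weight at most $Rw$. The plays following a given path form a convex
set, so their weights form an interval. Hence, if one play following a
cycle has negative weight, all of them have weight at most $-1$.

Suppose that some play following a path $\pi$ has weight at most
$-J(w+1)$. For $j=1,\dots,J$, mark the first step at which its weight
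is at most $-j(w+1)$. Its weight between any two marked steps is
negative. At least $J/R$ marked steps end in the same state, and they
delimit at least $J/R-1$ consecutive cycles. On each of these cycles
all plays have weight at most $-1$. So every play following $\pi$ has
weight at most $2Rw-J/R+1$. This is below $-m$ when $J$ is large
enough in terms of $m$, and then $K=J(w+1)$ witnesses tameness.

In case~3, let $T$ bound the durations and $W$ the absolute rates. Two
plays following the same path take the same transitions, so their
weights differ by at most $2TW$.\qed
\end{proof}

\end{document}
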